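\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Bel--Robinson lower bound for the eigenvalues of the Sen--Witten
operator on closed spacelike hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known sharp lower bound for the eigenvalues of the Sen--Witten operator
on a closed spacelike 3-surface depends only on the energy and momentum
densities, and is trivial in vacuum. We add an explicit gravitational term,
built from the Bel--Robinson energy-momentum. The new inequality is attained
on Kasner, Nariai and Taub type data, where the old one is strict. In its
general form it improves the old bound, whenever that is positive, on every
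data set that is not locally a slice of de Sitter spacetime. For time
symmetric data it also improves Hijazi's inequality.
\end{abstract}


\section{Introduction}
\label{sec-1}

The spectrum of a Dirac operator on a hypersurface is independent of
coordinates and frames, and it is natural to ask which parts of the curvature
it detects. On a closed Riemannian 3-manifold with scalar curvature $R$, the
squared eigenvalues are at least $\frac14\min R$ by Lichnerowicz \cite{L}.
Friedrich \cite{F} found the sharp constant $\frac38$, and Hijazi \cite{H}
replaced $\min R$ by the first eigenvalue $\mu_1$ of the Yamabe operator.
Friedrich and Kirchberg \cite{FKi} brought in the Ricci tensor for metrics
with harmonic curvature, and Kirchberg \cite{Ki} treated general metrics. The
estimate of \cite{FKi} is never attained when it improves Friedrich's, and it
gives no improvement on $S^2\times S^1$. Other refinements use an extra
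structure, such as a parallel 1-form \cite{AGI}, a Codazzi or divergence free
tensor \cite{FK07,Kim}, or a Sasakian structure \cite{Kim,Kim10}.

In general relativity the relevant operator is that of Sen and Witten
\cite{Se,Wi}. Hijazi and Zhang \cite{HZ} and Szabados \cite{Sz07} showed that
on a closed spacelike hypersurface $\Sigma$ its eigenvalues $\alpha$ satisfy
\begin{equation}
\alpha^2\geq\tfrac34\rho_0,\qquad \rho_0:=\min_\Sigma\,(\mu-|J|),
\label{old}
\end{equation}
where $\mu$ and $J$ are the energy and momentum densities. (In \cite{Sz07},
$\rho_0$ appears as an infimum over null vector fields. Concentrating the
field near a point gives the form above.) Variants are given in
\cite{Ma,Ch,CHZ}, and the kernel of the operator is studied in \cite{AG}.

In vacuum with cosmological constant $\Lambda$, the right side of (\ref{old})
is $\frac34\Lambda$ however strong the gravitational field is. Szabados
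\cite{Sz12} asked for a larger sharp bound that is nonzero in vacuum. He
expressed the first eigenvalue as an infimum over spinor fields, interpreted
it as the total mass density of a closed universe, and determined the
configurations of minimal mass \cite{Sz12,Sz13}. Evaluating that infimum,
however, amounts to solving the eigenvalue problem.

The aim of this paper is to give a sharp bound that can be computed from the
curvature. Let $E$ and $H$ be the electric and magnetic parts of the curvature
of the Sen connection, and let $W=|E|^2+|H|^2$ and $P=2H\times E$ be the
corresponding Bel--Robinson energy and momentum densities. Under the dominant
energy condition $\rho_0\geq0$ we prove that the gap
$\delta:=(\alpha^2-\frac34\rho_0)^{1/2}$ satisfies
\begin{equation}
e\,\delta\,(\delta+|\alpha|)+\tfrac32\,c\,\delta\;\geq\;
\frac{3\sqrt6}{8}\,\min_\Sigma\Bigl(W-\bigl|P+\tfrac12E(J)\bigr|\Bigr).
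\label{new}
\end{equation}
Here $e=\max|E|$, and $c$ is the maximum of an explicit first order
expression in $E$ and $H$. In vacuum the right side is positive exactly when
the Weyl tensor is nowhere of Petrov type N or O on $\Sigma$. We also show the
following.

\begin{itemize}
\item Equality holds in (\ref{new}), with $\delta>0$, on three families of
vacuum data with $\Lambda\geq0$. None of its constants can be improved.
\item Inequality (\ref{new}) is a special case of a bound containing free
test fields. For $\rho_0>0$ that bound is strictly better than (\ref{old})
unless the data are locally those of a slice of de Sitter spacetime. In vacuum
with $\Lambda=0$ it is positive as soon as there is one point at which the
Weyl tensor is not of type N or O.
\item For time symmetric data with $\mu_1>0$ it adds an explicit positive term
to Hijazi's bound, unless the metric has constant curvature.
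\end{itemize}

The method is to contract the curvature of the Sen connection with an
arbitrary trace free tensor, whereas the Sen--Witten identity uses only its
Clifford trace. The idea of integrating the curvature by parts against the
derivative of the spinor comes from \cite{FKi,Ki}. A related idea underlies
the curvature estimates for asymptotically flat manifolds in \cite{BF,FiK}. We
also use Hijazi's conformal argument \cite{H}, and auxiliary vector fields in
the spirit of \cite{FK01}. The new ingredients are the Lorentzian identity
(\ref{main-id}) and the sharp estimates of its terms.

The spacetime is four dimensional, the induced metric is positive definite,
and all fields are smooth. We put $8\pi G=1$ and include $\Lambda$ in $\mu$.
Thus `vacuum' means $J=0$ and $\mu=\Lambda=\mathrm{const}$. Indices refer to
an oriented orthonormal frame of $\Sigma$, and repeated indices are summed.


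\section{Geometrical preliminaries}
\label{sec-2}

\subsection{Tensors and spinors over $\Sigma$}
\label{sub-2.1}

Let $\Sigma$ be closed, connected and oriented, with any fixed spin structure.
We denote its metric by $h$, the Levi-Civita derivative by $D_j$, the
extrinsic curvature by $K$, and $\tr K$ by $\chi$. For real or complex
symmetric tensors $A,B$ and a vector $v$ put
\begin{gather*}
A\cdot B=A_{jk}B_{jk},\qquad A(v)_j=A_{jk}v_k,\qquad (\dv A)_k=D_jA_{jk},\\
(A\times B)_n=\epsilon_{nlm}A_{kl}B_{km},\qquad
(\cof A)_{kl}=\tfrac12\epsilon_{kij}\epsilon_{lmn}A_{im}A_{jn}.
\end{gather*}
The symmetric trace free tensor $\curl A$ is defined by the decomposition
\begin{equation}
\epsilon_{kij}D_iA_{jl}=(\curl A)_{kl}
+\tfrac12\epsilon_{klm}\bigl((\dv A)_m-D_m\tr A\bigr).
\label{curl}
\end{equation}

The unit normal of $\Sigma$ gives the Weyl spinors a Hermitian metric and
identifies primed with unprimed spinors. Vectors then act by
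$\sigma(v)=v_j\sigma_j$, where the $\sigma_j$ are Hermitian and
\begin{equation}
\sigma_j\sigma_k=h_{jk}+\ii\epsilon_{jkl}\sigma_l,\qquad
\epsilon_{jlm}\sigma_lv_m=\ii\bigl(\sigma_j\sigma(v)-v_j\bigr).
\label{pauli}
\end{equation}
A Dirac spinor is a pair $\Psi=(\psi_+,\psi_-)$ of Weyl spinors. Define
\[
\gamma\Psi=(\psi_+,-\psi_-),\qquad \tau\Psi=(\psi_-,\psi_+),\qquad
\nu=\ii\tau\gamma .
\]
These three Hermitian involutions are $D$-parallel, anticommute with each
other, and commute with the $\sigma_j$. We write $\langle\cdot,\cdot\rangle$
for the \emph{real part} of the pointwise Hermitian product, and set
\[
N=|\Psi|^2,\qquad X_j=\langle\Psi,\gamma\sigma_j\Psi\rangle,\qquad
\phi=\langle\Psi,\nu\Psi\rangle .
\]
The four Hermitian involutions $\gamma\sigma_j$ and $\nu$ anticommute, so
$\gamma\sigma(X)+\phi\nu$ has norm $(|X|^2+\phi^2)^{1/2}$. Taking its
expectation value in $\Psi$ gives
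\begin{equation}
|X|^2+\phi^2\leq N^2.
\label{causal}
\end{equation}

If $Z=U+\ii V$, with $U$ and $V$ real, symmetric and trace free, we put
\[
\hat Z_k:=(U_{kl}+\ii\gamma V_{kl})\sigma_l .
\]
By (\ref{pauli}), $\sigma_k\hat Z_k=0$.


\subsection{The Sen connection and its curvature}
\label{sub-2.2}

Clifford multiplication by the tangent frame and by the normal is represented
by $-\ii\tau\sigma_j$ and $\nu$. The Sen connection and the Sen--Witten
operator are
\begin{equation}
\cD_j=D_j+\Gamma_j,\quad \Gamma_j:=\tfrac12\gamma K_{jl}\sigma_l,\qquad
\cD=-\ii\tau\sigma_j\cD_j=\tau\mathsf D-\tfrac12\chi\nu,
\label{sen}
\end{equation}
where $\mathsf D=-\ii\sigma_jD_j$ is the intrinsic Dirac operator. The sign
convention for $K$ does not affect the spectrum, since conjugation by $\tau$
reverses it.

Let $S=\frac12Rh-\mathrm{Ric}$. The curvature of $D_j$ on spinors is
$\epsilon_{kij}D_iD_j=\frac\ii2S_{kl}\sigma_l$, and hence
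\begin{equation}
\epsilon_{kij}\cD_i\cD_j=\tfrac\ii2(S+\cof K)_{kl}\sigma_l
+\tfrac12\gamma\,\epsilon_{kij}(D_iK_{jl})\sigma_l .
\label{curv0}
\end{equation}
Here and below tensor indices are differentiated with $D_j$. We split the
coefficients into irreducible parts:
\begin{equation}
S+\cof K=\tfrac13\mu h-E,\qquad
\epsilon_{kij}D_iK_{jl}=H_{kl}+\tfrac12\epsilon_{klm}J_m .
\label{parts}
\end{equation}
Thus $\mu=\frac12(R+\chi^2-|K|^2)$ and $J=\dv K-D\chi$ are the energy and
momentum densities, $E$ is the trace free part of
$\mathrm{Ric}+\chi K-K^2$, and $H=\curl K$. With $Q:=E+\ii H$, equations
(\ref{pauli}) and (\ref{curv0}) give
\begin{equation}
\ii\,\epsilon_{kij}\cD_i\cD_j=\tfrac12\hat Q_k+\tfrac14\gamma J_k
-\sigma_k\bigl(\tfrac16\mu+\tfrac14\gamma\sigma(J)\bigr).
\label{curv}
\end{equation}

Expanding $\hat Q_k^*\hat Z_k$ by (\ref{pauli}) and keeping the Hermitian
part, we find
\begin{equation}
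\langle\hat Q_k\Psi,\hat Z_k\Psi\rangle
=(E\cdot U+H\cdot V)N+(V\times E+H\times U)\cdot X .
\label{QZ}
\end{equation}
In particular $\sum_k|\hat Q_k\Psi|^2=WN+P\cdot X$, where
\[
W:=|E|^2+|H|^2,\qquad P:=2H\times E .
\]
So $W\geq|P|$, with equality exactly when all $\hat Q_k$ annihilate some
nonzero Weyl spinor. In vacuum $E$ and $H$ are, up to sign conventions, the
electric and magnetic parts of the Weyl tensor, and $W$ and $P$ are the
Bel--Robinson energy and momentum densities. In that case $W=|P|$ means that
the Weyl spinor vanishes or has a fourfold principal spinor, i.e.\ that it is
of type O or N.


\subsection{An extension of the Sen--Witten identity}
\label{sub-2.3}

Suppose that $\cD\Psi=a\Psi$ for a real \emph{function} $a$. Define
\begin{equation}
\nabla_j:=\cD_j-\tfrac{\ii a}{3}\tau\sigma_j,\qquad \eta_j:=\nabla_j\Psi .
\label{eta}
\end{equation}
The equation for $\Psi$ says that $\sigma_j\eta_j=0$, so $\eta$ is the
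3-surface twistor derivative of $\Psi$. We shall often use that
$\langle\eta_j,\sigma_j\Phi\rangle=0$ for every spinor $\Phi$.

The commutator $[\Gamma_i,\tau\sigma_j]=\gamma\tau K_{ij}$ is symmetric and
does not contribute to the curvature of $\nabla$. Since
$\epsilon_{kij}\sigma_i\sigma_j=2\ii\sigma_k$, equation (\ref{curv}) yields
$\ii\epsilon_{kij}\nabla_i\eta_j=G_k\Psi$ with
\begin{equation}
G_k=\tfrac12\hat Q_k+\tfrac14\gamma J_k
-\sigma_k\bigl(\tfrac16\mu+\tfrac14\gamma\sigma(J)-\tfrac29a^2\bigr)
+\tfrac13\epsilon_{kij}(D_ia)\tau\sigma_j .
\label{G}
\end{equation}

For an endomorphism valued 1-form $\beta_k$ consider the vector field
\[
Y_i[\beta]:=\epsilon_{ijk}\langle\ii\eta_j,\beta_k\Psi\rangle .
\]
As $\Gamma_i$ is Hermitian and $\ii\tau\sigma_i$ is skew, the product rule
reads $D_i\langle\Phi,\Phi'\rangle=\langle\nabla_i\Phi,\Phi'\rangle
+\langle\Phi,(\nabla_i-2\Gamma_i)\Phi'\rangle$. Therefore
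\begin{align}
\dv Y[\beta]={}&\langle G_k\Psi,\beta_k\Psi\rangle
+\epsilon_{ijk}\langle\ii\eta_j,\beta_k\eta_i\rangle
-\tfrac a3\epsilon_{ijk}\langle\eta_j,[\tau\sigma_i,\beta_k]\Psi\rangle
\nonumber\\
&+\epsilon_{ijk}\bigl\langle\ii\eta_j,
(D_i\beta_k-\Gamma_i\beta_k-\beta_k\Gamma_i)\Psi\bigr\rangle .
\label{divY}
\end{align}
We apply this with $\beta_k=\sigma_k$ and with $\beta_k=\hat Z_k$. In both
cases the term of (\ref{G}) containing $D_ia$ drops out. Indeed, the Hermitian
part of $\tau\sigma_j\beta_k$ is $\tau h_{jk}$ or $\tau U_{jk}+\nu V_{jk}$,
which is symmetric in $j,k$.

To evaluate the second term of (\ref{divY}), let $A$ be real and symmetric,
and choose a frame in which $A=\mathrm{diag}(A_1,A_2,A_3)$. Put
$\zeta_j=\sigma_j\eta_j$ (no sum), so that $\zeta_1+\zeta_2+\zeta_3=0$. For
distinct $i,j,k$ we have, with no sums,
\[
\epsilon_{ijk}\langle\ii\eta_j,\sigma_k\eta_i\rangle
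=\langle\zeta_j,\zeta_i\rangle=|\eta_k|^2-\tfrac12|\eta|^2 .
\]
Hence
\begin{equation}
\epsilon_{ijk}A_{kl}\langle\ii\eta_j,\sigma_l\eta_i\rangle
=2A_{jk}\langle\eta_j,\eta_k\rangle-(\tr A)|\eta|^2 .
\label{quad}
\end{equation}
If $\tr A=0$, the quadratic form $\sum A_kx_k^2$ restricted to the plane
$x_1+x_2+x_3=0$ has trace zero and determinant
$\frac13(A_1A_2+A_2A_3+A_3A_1)=-\frac16|A|^2$. Its eigenvalues are therefore
$\pm|A|/\sqrt6$. Applying this to each real component of the $\zeta_k$, with
$A=U$, we obtain
\begin{equation}
\bigl|2U_{jk}\langle\eta_j,\eta_k\rangle\bigr|
\leq\sqrt{\tfrac23}\,|U|\,|\eta|^2 .
\label{quad-est}
\end{equation}

First let $\beta_k=\sigma_k$. The third term of (\ref{divY}) vanishes because
$\epsilon_{ijk}[\tau\sigma_i,\sigma_k]=-4\ii\tau\sigma_j$. The fourth vanishes
because $\Gamma_i\sigma_k+\sigma_k\Gamma_i=\gamma K_{ik}$ is symmetric. By
(\ref{G}) and (\ref{quad}), what remains is the usual Sen--Witten identity,
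\begin{equation}
\dv Y[\sigma]=\tfrac23a^2N-\tfrac12(\mu N+J\cdot X)-|\eta|^2 .
\label{SW}
\end{equation}

Now let $\beta_k=\hat Z_k$. The four terms of (\ref{divY}) are as follows.

(i) Since $\sigma_k\hat Z_k=0$, the first term is
$\frac12\langle\hat Q_k\Psi,\hat Z_k\Psi\rangle+\frac14U(J)\cdot X$.

(ii) The tensor $V$ does not contribute to the second term, because
$\langle\eta_j,\gamma\sigma_l\eta_i\rangle$ is symmetric in $i,j$. By
(\ref{quad}) this term is $2U_{jk}\langle\eta_j,\eta_k\rangle$.

(iii) We have
$[\tau\sigma_i,\hat Z_k]=2\ii\tau\epsilon_{ilm}U_{kl}\sigma_m+2\nu V_{ik}$ and
$\epsilon_{ijk}\epsilon_{ilm}U_{kl}=U_{jm}$. So the third term is
$-\frac23a\langle\eta_j,\ii\tau U_{jl}\sigma_l\Psi\rangle$.

(iv) On the component $\gamma=1$ we have
$\Gamma_i\hat Z_k+\hat Z_k\Gamma_i=K_{il}Z_{kl}$. By (\ref{curl}) and
(\ref{pauli}),
\begin{multline*}
-\ii\epsilon_{ijk}(D_i\hat Z_k-\Gamma_i\hat Z_k-\hat Z_k\Gamma_i)\\
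=\ii(\curl Z)_{jl}\sigma_l+\tfrac12(\dv Z)_j-\ii(K\times Z)_j
-\tfrac12\sigma_j\sigma(\dv Z).
\end{multline*}
The fourth term is the product of $\eta_j$ with this operator applied to
$\Psi$, and the last summand does not contribute. On the component
$\gamma=-1$ one replaces $Z$ by $\bar Z$ and $K$ by $-K$.

Two more relations follow directly from (\ref{eta}), using that $\Gamma_j$
anticommutes with $\nu$:
\[
\tfrac12D_jN=\langle\eta_j,\Psi\rangle-\tfrac12K(X)_j,\qquad
\tfrac12D_j\phi=\langle\eta_j,\nu\Psi\rangle+\tfrac a3X_j .
\]
We contract them with arbitrary real vector fields $\omega$ and $\vartheta$,
and call $(Z,\omega,\vartheta)$ the \emph{test fields}. Define
\begin{equation}
\begin{aligned}
w&=E\cdot U+H\cdot V+\dv\omega, &\qquad C&=\curl Z,\\
p&=V\times E+H\times U+\tfrac12U(J)-K(\omega), &
y&=\omega+\tfrac12\dv Z-\ii K\times Z .
\end{aligned}
\label{wp}
\end{equation}
Let $L_j$ act on $\psi_+$ as
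$\ii C_{jl}\sigma_l+y_j-\frac13\sigma_j\sigma(y)$, and on $\psi_-$ by the same
formula with $\bar C,\bar y$ in place of $C,y$. Collecting all terms, we
arrive at
\begin{align}
\dv\bigl(Y[\hat Z]+\tfrac12N\omega+\tfrac12\phi\vartheta\bigr)
={}&\tfrac12\bigl(wN+(p+\tfrac23a\vartheta)\cdot X+\phi\dv\vartheta\bigr)
+2U_{jk}\langle\eta_j,\eta_k\rangle\nonumber\\
&+\bigl\langle\eta_j,\bigl(L_j-\tfrac23a\,\ii\tau U_{jl}\sigma_l
+\vartheta_j\nu\bigr)\Psi\bigr\rangle .
\label{main-id}
\end{align}

It remains to estimate the last line. On $\psi_\pm$, (\ref{pauli}) gives
\[
L_j^*L_j=|C|^2+\tfrac23|y|^2\pm\sigma(z),\qquad
z:=\ii\,\bar C\times C+2\,\mathrm{Im}\,\bar C(y)-\tfrac\ii3\,\bar y\times y,
\]
where $z$ is a real vector. This operator is non-negative, and its largest
eigenvalue is
\begin{equation}
\ell^2:=|C|^2+\tfrac23|y|^2+|z|\;\leq\;2|C|^2+\tfrac43|y|^2 .
\label{ell}
\end{equation}
Also $\sum_j|U_{jl}\sigma_l\Psi|^2=|U|^2N$. Finally, in the product with
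$\eta_j$ we may replace $\vartheta_j$ by
$\vartheta_j-\frac13\sigma_j\sigma(\vartheta)$, whose squared norm is
$\frac23|\vartheta|^2$. Hence the last line of (\ref{main-id}) is bounded in
absolute value by
\begin{equation}
\Bigl(\ell+\tfrac23|a|\,|U|+\sqrt{\tfrac23}\,|\vartheta|\Bigr)|\eta|\,|\Psi| .
\label{lin-est}
\end{equation}


\section{The eigenvalue problem and its conformal form}
\label{sec-3}

The eigenvalue problem of \cite{HZ,Sz07} is $\cD\Psi=\alpha\Psi$. The operator
$\cD$ is elliptic and self-adjoint, and it anticommutes with $\gamma$. Its
spectrum is therefore real, discrete and symmetric, and we assume from now on
that $\alpha\geq0$.

By (\ref{sen}), $\cD$ depends on $K$ only through $\chi$. Moreover, the
intrinsic Dirac operator of the metric $\Omega^2h$ satisfies
$\tilde{\mathsf D}(\Omega^{-1}\psi)=\Omega^{-2}\mathsf D\psi$ under the usual
isometric identification of the spinor bundles \cite{Hit,H}. Let $\Omega$ be a
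positive function, and let $(\tilde h,\tilde K)$ be any data with
\begin{equation}
\tilde h=\Omega^2h,\qquad \tr_{\tilde h}\tilde K=\Omega^{-1}\chi .
\label{aux}
\end{equation}
Then $\tilde\Psi=\Omega^{-1}\Psi$ solves
\begin{equation}
\tilde\cD\tilde\Psi=a\tilde\Psi,\qquad a=\alpha/\Omega .
\label{conf}
\end{equation}
So the identities of subsection \ref{sub-2.3} apply to all the data
(\ref{aux}). We work with one such data set and omit the tildes. The physical
data correspond to the choice $\Omega=1$, $\tilde K=K$.


\section{Lower bounds for the eigenvalues}
\label{sec-4}

\subsection{The general bound}
\label{sub-4.1}

Put $\rho_0:=\min\Omega^2(\mu-|J|)$ and assume that $\rho_0\geq0$. Normalize
the solution of (\ref{conf}) by $\int_\Sigma\Omega^{-2}N=1$, and let
$x=(\int_\Sigma|\eta|^2)^{1/2}$. Integrating (\ref{SW}) gives
\begin{equation}
\tfrac43\alpha^2-2x^2=\int_\Sigma(\mu N+J\cdot X)\geq\rho_0 .
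\label{int-SW}
\end{equation}
Discarding $x$ would give (\ref{old}), or its conformal version obtained by
Hijazi's argument. We keep it and write
\begin{equation}
x\leq\sqrt{\tfrac23}\,\delta,\qquad
\delta:=\bigl(\alpha^2-\alpha_0^2\bigr)^{1/2},\qquad
\alpha_0:=\bigl(\tfrac34\rho_0\bigr)^{1/2}.
\label{x}
\end{equation}

Choose test fields $(Z,\omega,\vartheta)$ and a number $e\geq\max|U|$. Put
$s=\sqrt{2/3}\,e$ and $a_0=\alpha_0/\Omega$, and define the function
\begin{equation}
\mathsf b:=\Omega^2\Bigl(w+s\mu-
\sqrt{\bigl|p+sJ+\tfrac23a_0\vartheta\bigr|^2+(\dv\vartheta)^2}\,\Bigr)-s\rho_0
\label{b}
\end{equation}
and the constants
\begin{equation}
\begin{gathered}
M:=\frac{3\sqrt6}{8}\min\mathsf b,\qquad c:=c_1+\sqrt{\tfrac32}\,c_2,\\
c_1:=\max\Omega\ell,\qquad c_2:=\max\Omega|\vartheta| .
\end{gathered}
\label{Mc}
\end{equation}
None of these depends on the eigenspinor, the eigenvalue or the spin
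structure.

Multiply (\ref{b}) by $\Omega^{-2}N$ and integrate. By (\ref{causal}) and
(\ref{int-SW}),
\begin{equation}
\min\mathsf b\leq
\int_\Sigma\bigl(wN+(p+\tfrac23a_0\vartheta)\cdot X+\phi\dv\vartheta\bigr)
+s\bigl(\tfrac43\delta^2-2x^2\bigr).
\label{step1}
\end{equation}
Since $0\leq\alpha-\alpha_0\leq\delta$, replacing $a_0$ by $a$ changes the
integral by at most $\frac23c_2\delta$. Next integrate (\ref{main-id}), and
use (\ref{quad-est}), (\ref{lin-est}) and the Cauchy--Schwarz inequality:
\begin{equation}
\int_\Sigma\bigl(wN+(p+\tfrac23a\vartheta)\cdot X+\phi\dv\vartheta\bigr)
\leq2sx^2+2\Bigl(c_1+\tfrac23\alpha e+\sqrt{\tfrac23}\,c_2\Bigr)x .
\label{step2}
\end{equation}
The terms $2sx^2$ in (\ref{step1}) and (\ref{step2}) cancel. By (\ref{x}) we
obtain
\[
\min\mathsf b\leq\tfrac43\sqrt{\tfrac23}\,e\,\delta(\delta+\alpha)
+2\sqrt{\tfrac23}\,c_1\delta+2c_2\delta ,
\]
that is, $M\leq e\,\delta(\delta+\alpha)+\frac32c\,\delta$.

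For $M>0$ this also gives a closed formula. Put $m=e\,\delta(\delta+\alpha)$,
so that $e^2(\delta+\alpha)^2=2em+e^2\alpha_0^2$, and let
$r=(2eM+e^2\alpha_0^2)^{1/2}$. If $m\leq M$, then $e(\delta+\alpha)\leq r$ and
so $M\leq(r+\frac32c)\delta$. If $m>M$, then
$\delta=m(2em+e^2\alpha_0^2)^{-1/2}\geq M/r$, because this expression
increases with $m$. We have proved our main result.

\medskip\noindent
\textbf{Theorem 1.} \emph{For any data (\ref{aux}) with $\rho_0\geq0$, any
test fields and any $e\geq\max|U|$, every eigenvalue $\alpha$ of the
Sen--Witten operator satisfies $\alpha^2=\frac34\rho_0+\delta^2$ with
$\delta\geq0$ and}
\begin{equation}
e\,\delta\,(\delta+|\alpha|)+\tfrac32\,c\,\delta\geq M .
\label{main}
\end{equation}
\emph{In particular, if $M>0$, then}
\begin{equation}
\alpha^2\geq\frac34\rho_0+
\left(\frac{M}{\sqrt{2eM+\frac34\rho_0e^2}+\frac32c}\right)^2 .
\label{closed}
\end{equation}

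\medskip
The same proof works with $M$ replaced by any smaller number.


\subsection{The Bel--Robinson bound}
\label{sub-4.2}

Take the physical data, with $Z=Q$, $\omega=\vartheta=0$ and $e=\max|E|$. Then
$w=W$ and $p=P+\frac12E(J)$, and the triangle inequality gives
$\mathsf b\geq W-|P+\frac12E(J)|$. This proves (\ref{new}). The constant there
is $c=\max\ell$, where $\ell$ is given by (\ref{ell}) with
\[
C=\curl Q,\qquad y=\tfrac12\dv Q-\ii K\times Q .
\]

In vacuum the Bianchi identity for the curvature (\ref{curv}) is
$D_k\hat Q_k+[\Gamma_k,\hat Q_k]=0$, i.e.\ $\dv Q=-\ii K\times Q$. Hence
$y=\frac32\dv Q$. \emph{Thus for vacuum data with $\Lambda\geq0$, inequalities
(\ref{main}) and (\ref{closed}) hold with}
\begin{equation}
\begin{gathered}
\rho_0=\Lambda,\qquad M=\frac{3\sqrt6}{8}\min\,(W-|P|),\qquad e=\max|E|,\\
c^2=\max\ell^2\leq\max\bigl(2|\curl Q|^2+3|\dv Q|^2\bigr).
\end{gathered}
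\label{vac}
\end{equation}
For $\Lambda=0$, where (\ref{old}) gives no information, this reads
\[
2e\,\alpha^2+\tfrac32\,c\,|\alpha|\geq\frac{3\sqrt6}{8}\min\,(W-|P|).
\]
The total mass density of \cite{Sz13} is $\frac43$ times the smallest
$\alpha^2$. So (\ref{closed}) and (\ref{vac}) bound its excess over $\Lambda$
from below in terms of the Weyl curvature.


\subsection{Comparison with the earlier bounds}
\label{sub-4.3}

The right side of (\ref{new}) is a minimum, so a single point can make it
useless. The field $\omega$ removes this defect. Suppose that some test fields
with $\omega=0$ give $\mathsf b\geq0$ and $\mathsf b\not\equiv0$. Let $O$ be
an open ball on whose closure $\mathsf b>0$. Choose a function $f$ with no
critical points outside $O$, by moving the critical points of a Morse function
into $O$ with a diffeomorphism. By the triangle inequality, inserting
$\omega=\varepsilon D\exp(nf)$ in (\ref{b}) adds to $\mathsf b$ at least
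\[
\Omega^2\bigl(\dv\omega-|K(\omega)|\bigr)
=\varepsilon n\,\Omega^2\exp(nf)\bigl(n|Df|^2+\Delta f-|K(Df)|\bigr).
\]
For large $n$ this is positive on $\Sigma\setminus O$. If $\varepsilon>0$ is
then taken small, $\mathsf b$ stays positive on $O$, and so $M>0$.

It is therefore enough to arrange $\mathsf b\geq0$, $\mathsf b\not\equiv0$
with $\omega=0$. This is possible in each of the following cases.

(a) \emph{$\Omega^2(\mu-|J|)$ is not constant.} Take $Z=0$, $\vartheta=0$ and
$e=1$. Then $\mathsf b=s\bigl(\Omega^2(\mu-|J|)-\rho_0\bigr)$.

(b) \emph{$J\equiv0$, and $W>|P|$ at some point.} Take $Z=Q$ and
$\vartheta=0$. Then $\mathsf b\geq\Omega^2(W-|P|)$.

(c) \emph{$\rho_0>0$, and $J$ and $Q$ are not both identically zero.} If
$J\not\equiv0$, take $Z=0$ and $e=1$, and put $q=sJ$. If $J\equiv0$, take
$Z=Q$ and put $q=P$. By (b) we may then assume that $P\not\equiv0$. In both
cases $q\not\equiv0$ and
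\[
\mathsf b\geq\Omega^2\Bigl(|q|-
\sqrt{\bigl|q+\tfrac23a_0\vartheta\bigr|^2+(\dv\vartheta)^2}\,\Bigr).
\]
Define $\vartheta$ by $\frac23a_0\vartheta=-\varepsilon|q|^2q$. Then
$|\dv\vartheta|\leq\mathrm{const}\cdot\varepsilon|q|^2$. For small
$\varepsilon>0$ the expression under the root is therefore at most
$|q|^2(1-\varepsilon|q|^2)$. So $\mathsf b\geq0$, with strict inequality where
$q\neq0$.

For the physical data with $\rho_0>0$, the only remaining case is
$\mu=\mathrm{const}$, $J=0$, $Q=0$. By (\ref{parts}) these are the Gauss and
Codazzi equations of a spacelike hypersurface in de Sitter spacetime with
$\Lambda=\mu$. We obtain the following.

\medskip\noindent
\textbf{Theorem 2.} \emph{If $\min(\mu-|J|)>0$, the test fields constructed
above make (\ref{closed}) strictly stronger than (\ref{old}), unless
$(\Sigma,h,K)$ is locally a slice of de Sitter spacetime. For vacuum data with
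$\Lambda=0$ they give a positive bound, unless the Weyl tensor is of type N or
O at every point of $\Sigma$.}

\medskip
The first exception is necessary. For de Sitter data and $a=\alpha_0$ the
connection $\nabla$ is flat by (\ref{G}). If $\Sigma$ is simply connected, its
parallel sections are eigenspinors that saturate (\ref{old}). The
Friedmann--Robertson--Walker data used in \cite{Sz07} are of this kind. We do
not know whether the second exception can be reduced to flat data.

Cases (a)--(c) apply equally to the rescaled data (\ref{aux}), so the
conformal versions of (\ref{old}) are improved as well. For time symmetric
data the gain can be expressed by the \emph{total} Bel--Robinson energy. Let
$u>0$ be the first eigenfunction of the Yamabe operator $-8\Delta+R$ of the
physical metric, with eigenvalue $\mu_1\geq0$ and
$\int_\Sigma u^2\,\mathrm d\Sigma=1$. Restoring the tildes, take $\Omega=u^2$
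and $\tilde K=0$. Then $\tilde R=\mu_1u^{-4}$, so
$\Omega^2\tilde\mu=\rho_0=\frac12\mu_1$, and
$\int_\Sigma\Omega^{-2}\mathrm d\tilde\Sigma=1$. Put $Z=\tilde E$,
$\vartheta=0$ and $\omega=\tilde Df$, where
\[
\tilde\Delta f=\mathcal B\,\Omega^{-2}-|\tilde E|^2,\qquad
\mathcal B:=\int_\Sigma|\tilde E|^2\,\mathrm d\tilde\Sigma .
\]
This equation is solvable because its right side has integral zero. With these
choices $\mathsf b\equiv\mathcal B$. \emph{Hence the eigenvalues of the
Riemannian Dirac operator satisfy (\ref{main}), and (\ref{closed}) if
$\mathcal B>0$, with}
\begin{equation}
\tfrac34\rho_0=\tfrac38\mu_1,\qquad M=\frac{3\sqrt6}{8}\,\mathcal B .
\label{hij}
\end{equation}
The first term of (\ref{closed}) is now Hijazi's bound. If $\mu_1>0$ and
$\mathcal B=0$, then $\tilde h$ is Einstein, so $\tilde R$ and $u$ are
constant. Thus for $\mu_1>0$ the improvement is strict unless $h$ has constant
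curvature.


\section{The limiting case}
\label{sec-5}

We give three families of vacuum data for which (\ref{new}) is an equality
with $\delta>0$. In all of them $P=0$ and $W$ is constant. For a unit vector
field $\xi$ put $\Xi=\xi\otimes\xi-\frac13h$, so that $|\Xi|^2=\frac23$.

\medskip\noindent
\emph{Kasner data.} Let $\Sigma$ be a flat torus with the spin structure that
admits parallel spinors, and let $\xi$ be parallel. Let $K$ have the constant
eigenvalue $v$ along $\xi$ and the constant eigenvalue $u$ on $\xi^\perp$,
where $u>v\geq-\frac12u$. Then
\[
\Lambda=u^2+2uv\geq0,\qquad E=-u(u-v)\,\Xi,\qquad H=0,\qquad c=0 .
\]
The parallel spinors give $\alpha=\frac12\chi=u+\frac12v$, whence
$\delta=\frac12(u-v)$. After division by $e$, both sides of (\ref{new}) equal
$\frac34u(u-v)$. For $v=-\frac12u$ this is a slice of the Kasner spacetime
with exponents $(\frac23,\frac23,-\frac13)$ and $\Lambda=0$. There (\ref{old})
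gives zero, while (\ref{new}) gives the first eigenvalue exactly.

\medskip
The other two families use a unit Killing field $\xi$ with
$D_j\xi_k=T\epsilon_{jkl}\xi_l$, where $T$ is constant. Locally $\Sigma$ then
fibres over a surface. If $\varkappa$ is the Gauss curvature of that surface,
O'Neill's formulae and a direct differentiation give
\begin{equation}
S=T^2h+(\varkappa-4T^2)\,\xi\otimes\xi,\qquad
\epsilon_{kij}D_i(\xi_j\xi_l)=3T\,\Xi_{kl},\qquad \dv\Xi=0 .
\label{berger}
\end{equation}
Take $\varkappa=4$. For $T>0$ this geometry is realized by the Berger sphere,
obtained from the unit 3-sphere by multiplying the length of the Hopf fibres
by $T$. For $T=0$ it is realized by $S^2\times S^1$.

\medskip\noindent
\emph{Nariai and Taub type data.} Let $K=0$ and $0\leq T<1$. Then
\[
\Lambda=4-T^2,\qquad E=-4(1-T^2)\,\Xi,\qquad H=0,\qquad c=3Te .
\]
For a real symmetric tensor $A$, the calculation leading to (\ref{curv0})
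shows that the connection $D_j-\ii A_{jl}\sigma_l$ has curvature
\begin{equation}
\tfrac\ii2\bigl(S_{kl}-4(\cof A)_{kl}-2\epsilon_{kij}D_iA_{jl}\bigr)\sigma_l .
\label{flat}
\end{equation}
Take $A=(\frac12T-1)h+(1-T)\,\xi\otimes\xi$. Then
$4\cof A=(2T-T^2)h+(4-2T)(1-T)\,\xi\otimes\xi$, and (\ref{flat}) vanishes by
(\ref{berger}). So there is a parallel section on $S^3$. For $T=0$ there is
one on $S^2\times\mathbb R$. It is constant along $\mathbb R$ because
$A(\xi)=0$, and so it descends to $S^2\times S^1$ with the periodic spin
structure.

This section is an eigenspinor of $\mathsf D$ with eigenvalue
$\tr A=\frac12T-2$, in agreement with the spectrum found in \cite{Hit}. Thus
$\alpha=2-\frac12T$ and $\delta=1-T$. After division by $e$, the left side of
(\ref{new}) is
\[
(1-T)\bigl(3-\tfrac32T+\tfrac92T\bigr)=3(1-T^2),
\]
which is also the right side.

\medskip\noindent
\emph{Purely magnetic data.} On the unit sphere, $T=1$, let
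$K=v\,\xi\otimes\xi$ with constant $v>0$. Then
\[
\Lambda=3,\qquad E=0,\qquad H=3v\,\Xi,\qquad c=3|H|=3\sqrt6\,v,
\]
and (\ref{new}) reduces to $\delta\geq\frac12v$. Since $\chi=v$ is constant,
$\cD^2=\mathsf D^2+\frac14v^2$. Its smallest eigenvalue is
$\frac94+\frac14v^2$, so $\delta=\frac12v$.

\medskip
On the Berger spheres with $0<T<1$ the terms $e\delta^2$, $e\delta|\alpha|$
and $c\delta$ are all positive. Hence no coefficient on the left of
(\ref{new}) can be lowered, and the constant on the right cannot be raised.
The closed form (\ref{closed}) is also an equality in the examples with $c=0$
or $e=0$.

Finally we determine the limiting geometries among time symmetric data.
Suppose that $K=0$, $R\geq0$, $E$ has no zeros, and (\ref{new}) is an
equality. Then $\alpha\geq\delta>0$ and $e>0$, and every estimate used to
derive (\ref{main}) is an equality. Equality in (\ref{x}) gives $x>0$ and
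$(\mu-\rho_0)N=0$. Equality in (\ref{step2}) gives
\[
\eta_j=\frac xe\,\ii\tau E_{jl}\sigma_l\Psi,\qquad (e-|E|)N=0,\qquad
2E_{jk}\langle\eta_j,\eta_k\rangle=-\sqrt{\tfrac23}\,e\,|\eta|^2 .
\]
By the first of these equations, $D_j\Psi=\ii\tau A_{jl}\sigma_l\Psi$ with
$A=\frac\alpha3h+\frac xeE$. So $N$ is a positive constant, and $\mu$ and
$|E|$ are constant. The third equation becomes $\tr E^3=-e^3/\sqrt6$.
Therefore $E$ has the eigenvalues $\frac e{\sqrt6}(1,1,-2)$, and locally
$E=-\sqrt{3/2}\,e\,\Xi$ for a smooth unit field $\xi$.

One of the two $\tau$-eigencomponents of $\Psi$ is nonzero, so the curvature
(\ref{flat}) for $A$ or for $-A$ annihilates a nonzero spinor. Its
coefficients are real, so they vanish. Now $S$, $A$ and $\cof A$ are constant
linear combinations of $h$ and $\xi\otimes\xi$, and $A$ is not a multiple of
$h$. Hence the trace free tensor $\epsilon_{kij}D_i(\xi_j\xi_l)$ equals
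$3T\,\Xi_{kl}$ for a constant $T$.

Contracting with $\xi_l$ gives $\epsilon_{kij}D_i\xi_j=2T\xi_k$. This implies
$\xi_iD_i\xi_l=0$, and leaves
$\epsilon_{kij}\xi_jD_i\xi_l=T(\xi_k\xi_l-h_{kl})$. The last two equations
have the unique solution $D_i\xi_l=T\epsilon_{ilm}\xi_m$. So (\ref{berger})
applies, with $\varkappa-4T^2=\sqrt{3/2}\,e>0$. The constants $\varkappa$ and
$|T|$ determine the metric up to local isometry, and rescaling to
$\varkappa=4$ gives $|T|<1$. This proves the following.

\medskip\noindent
\textbf{Theorem 3.} \emph{Let $K=0$ and $R\geq0$, and suppose that the trace
free Ricci tensor has no zeros. If (\ref{new}) is an equality, then, up to
scale, $(\Sigma,h)$ is locally isometric to $S^2\times\mathbb R$ or to a
Berger sphere with $0<T<1$. Each of these geometries occurs.}

\medskip
The Kasner and purely magnetic examples show that there are further limiting
data when $K\neq0$. We have not classified them.


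\end{document}
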